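\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\E}{\mathbb{E}}

\title{The Worst-Case Throughput of Demand-Aware Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optical switches allow a datacenter network to be rewired to fit its traffic. Links come in whole units, however, so even a network built for a known demand matrix may be unable to carry it at full rate. Bentert, Avin, and Schmid showed that on $n$ nodes of degree $2n-1$, every doubly stochastic demand can be given throughput $5/8-o(1)$. They left a gap in this bound, a gap in the corresponding bound for weak throughput, and a conjecture on the complexity of finding the best network. In this paper, we settle all three. The worst-case throughput tends to $\sqrt2-1/2\approx0.914$. More generally, for degree $\lambda n$ it tends to $1/(2-\lambda)$ when $\lambda\le2-\sqrt2$, and to $1-(3-2\sqrt2)/\lambda$ otherwise. The upper bound allows routes of any length, while the matching network is found in randomized polynomial time and uses at most two hops. The worst-case weak throughput tends to $15/16$. Finally, deciding whether a given demand can attain a given throughput is NP-complete.
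\end{abstract}

\section{Introduction}

A network whose topology is fixed in advance must be ready for every traffic pattern. Valiant load balancing~\cite{VB81} achieves this by sending traffic through evenly chosen intermediate nodes, at the price of doubling the load. Keslassy et al.~\cite{KCML05} proved that the price is unavoidable: no fixed network on $n$ nodes guarantees throughput above $n/(2n-1)$, and the optimum is attained by a regular multigraph of degree $2n-1$.

Reconfigurable optical switches make it possible to choose the topology after the demand is known~\cite{Jupiter22}. Such networks are called \emph{demand-aware}. If capacity were divisible, the network could copy the demand matrix and reach throughput $1$. In reality each node has a limited number $d$ of equal links. A pair of nodes that needs a fraction of a link must either receive a whole one or use a detour, and both choices consume extra capacity. The basic question is how much throughput this costs in the worst case.

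Bentert, Avin, and Schmid~\cite{BAS26} studied this question for $d=2n-1$, the degree of the best fixed network. They proved that throughput $5/8-o(1)$ is always attainable, which separated demand-aware networks from fixed ones. For \emph{weak throughput}, the largest fraction of the total demand that can be served, they proved a guarantee of $7/8-o(1)$. Their upper bounds, $5/6$ and $8/9$ respectively, apply only to $n=2$. They also conjectured that maximizing throughput is NP-hard. To our knowledge, none of these results has been improved.

\subsection{Our Results}

Write $\lambda:=d/n$. Table~\ref{tab:results} summarizes the case $d=2n-1$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & Bentert et al.~\cite{BAS26} & This paper\\
\midrule
Worst-case throughput & $\ge 5/8-o(1)$ & $\sqrt2-1/2\pm o(1)$\\
Worst-case weak throughput & $\ge 7/8-o(1)$ & $15/16\pm o(1)$\\
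Maximizing throughput & conjectured NP-hard & NP-hard\\
\bottomrule
\end{tabular}
\caption{Demand-aware networks of degree $2n-1$, as $n\to\infty$.}
\label{tab:results}
\end{table}

\paragraph{Throughput.}
We prove that the worst-case throughput is $F(\lambda)\pm o(1)$ whenever $d=\omega(n^{3/4}\log^{1/4}n)$, where
\begin{equation}\label{eq:F}
F(\lambda):=
\begin{cases}
\dfrac1{2-\lambda}, & 0<\lambda\le 2-\sqrt2,\\[2ex]
1-\dfrac{3-2\sqrt2}{\lambda}, & \lambda\ge2-\sqrt2.
\end{cases}
\end{equation}
The upper bound places no restriction on the routes (Theorem~\ref{thm:upper}). The matching algorithm uses at most two hops (Theorem~\ref{thm:lower}), so longer routes do not improve the limiting guarantee.

The constant has a short explanation. Suppose that almost every pair needs a fraction $t$ of a link, and that the network has $s$ units of capacity per pair beyond the demand. Then a fraction $t+s$ of the pairs can receive a link. The others detour $t(1-t-s)$ units per pair, and each such unit needs a second hop. Hence $s\ge t(1-t)/(1+t)$, which is largest at $t=\sqrt2-1$, where it equals $3-2\sqrt2$. The main work is to show that no irregular demand matrix is worse.

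\paragraph{Weak throughput.}
For $d\ge n/2$, the worst-case weak throughput is $1-1/(8\lambda)\pm o(1)$ (Theorems~\ref{thm:weak-upper} and~\ref{thm:weak-lower}). Here our routes may have more than two hops.

\paragraph{Network design.}
Deciding whether some network of degree $2n-1$ attains a given throughput on a given demand is NP-complete (Theorem~\ref{thm:hard}).

\subsection{Related Work}

\paragraph{Direct traffic and detours.}
Our starting point is the work of Dong, Wang, and Yi~\cite{DWY26} on communication-oblivious permutation and sorting. They view a communication pattern as a capacity graph. Adapting an argument of Keslassy et al.~\cite{KCML05}, they bound its size by charging one unit for traffic sent directly and two for all other traffic. They match the bound by spraying items evenly over all intermediate processors, and they spray again to deliver the residue left by their 0-1 sorting pipeline. We carry this pair of arguments to a different problem. In their setting, direct traffic is scarce because one graph must serve many inputs. In ours there is a single input, and direct traffic is scarce because capacities are integers.

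\paragraph{Demand-aware networks.}
The Vermilion design~\cite{Vermilion25} rounds the demand matrix and routes only directly, which guarantees throughput $(k-1)/k$ with degree about $kn$. The $5/8$ construction of~\cite{BAS26} places half of the links by randomized rounding and the other half in a uniform mesh. It sends the remaining demand over two hops through leftover capacity. We borrow this combination of rounding and two-hop routing, but we reserve no mesh. Instead, a convex program chooses the rounding probabilities so that the expected leftover capacity is what spraying needs. The same paper proves that maximizing \emph{weak} throughput is NP-hard, by a reduction from exact cover. We start from the same problem and use a different construction.

\section{Preliminaries}

\subsection{Model of Computation}

We use the model of~\cite{BAS26}, with an arbitrary degree $d\ge1$ and $n\ge2$ nodes. All matrices are $n\times n$. We write $|B|$ for the sum of the entries of $B$, $J$ for the all-ones matrix, and $\Pi$ for the permutation matrix of a cyclic shift. For a real number $x$, let $x^+:=\max\{x,0\}$. Inequalities and positive parts of matrices are taken entrywise.

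A \emph{network} is a nonnegative integer matrix $G$ whose rows and columns all sum to $d$. The entry $G_{ij}$ counts unit-capacity links from $i$ to $j$, and loops are allowed. A nonnegative integer matrix whose row and column sums are at most $d$ can be \emph{completed} to a network by adding links, because its row and column deficits have the same total.

A \emph{route} is a walk with at least one arc in the complete digraph with loops. In particular, demand from a node to itself consumes capacity, as in~\cite{BAS26}. For nonnegative matrices $C$ and $D$, we say that $C$ \emph{hosts} $D$ if there is a fractional flow on routes that sends exactly $D_{ij}$ from $i$ to $j$ and puts load at most $C_{ij}$ on the arc $(i,j)$, for all $i,j$. The unserved demand is
\[
\loss(C,D):=\min\{|D|-|D'| : 0\le D'\le D,\ C\text{ hosts }D'\}.
\]

\subsection{Problems}

In each problem, the input is a doubly stochastic matrix $M$. Serving it at full rate means hosting $dM$.

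\paragraph{Throughput.}
The throughput of $G$ on $M$ is the largest $\theta$ such that $G$ hosts $\theta dM$. Let $\Theta(n,d)$ be the infimum over $M$ of the best throughput of any network.

\paragraph{Weak throughput.}
The weak throughput of $G$ on $M$ is $1-\loss(G,dM)/(nd)$. Let $\Theta_{\mathrm w}(n,d)$ be the infimum over $M$ of the best weak throughput of any network.

\paragraph{Network design.}
Given a rational $M$ and a rational $\kappa$, decide whether some network of degree $2n-1$ has throughput at least $\kappa$ on $M$.

\subsection{General Reductions}

We use three tools. The first is the counting argument of~\cite{KCML05,DWY26}, stated for a single demand.

\begin{lemma}[Direct versus detour]\label{lem:detour}
If $C$ hosts $D'$ and $D'\le D$, then $2|D'|\le|C|+\sum_{i,j}\min\{D_{ij},C_{ij}\}$.
\end{lemma}

\begin{proof}
Let $f$ be the flow on routes with one arc, so $f\le\sum_{i,j}\min\{D_{ij},C_{ij}\}$. All other flow uses at least two arcs, so $|C|\ge f+2(|D'|-f)$.
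\end{proof}

The second is a form of the metric criterion for multicommodity flows~\cite{Iri71,OK71}. Let $\mathcal M$ be the set of matrices $\delta$ with entries in $[0,1]$ that satisfy $\delta_{ij}\le\delta_{ik}+\delta_{kj}$ for all $i,j,k$. Appendix~\ref{app:cancel} gives the proof.

\begin{lemma}[Cancellation]\label{lem:cancel}
We have $\loss(C,D)=\max_{\delta\in\mathcal M}\sum_{i,j}(D_{ij}-C_{ij})\delta_{ij}$. In particular, the loss depends only on $D-C$, and so does the question whether $C$ hosts $D$.
\end{lemma}

For the third tool, suppose that row $i$ of a demand has average $r_i$ and column $j$ has average $r'_j$. Even spraying then puts load $r_i+r'_j$ on the arc $(i,j)$. We show that independent random capacities need to cover this load only in expectation. Throughout, $\eta$ is a rational number with
\[
10(\ln n/n)^{1/4}\le\eta\le11(\ln n/n)^{1/4}.
\]
Whenever $\eta$ is used, we assume that $n$ is large enough that $\eta\le1/4$.

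\begin{lemma}[Spraying through random capacities]\label{lem:spray}
Let the pairs $(C_{ij},D_{ij})$ be independent over $(i,j)$, and put $c_{ij}:=\E C_{ij}$. Let $r_i$ and $r'_j$ be the row and column averages of $\E D$. Suppose that
\[
0\le D_{ij}\le1,\qquad 0\le C_{ij}\le c_{ij}+1,\qquad c_{ij}\ge r_i+r'_j+\eta
\]
for all $i,j$. Then, with probability at least $1-3n^{-5}$, $C$ hosts $D$ on routes with two arcs.
\end{lemma}

\begin{proof}
Put $\rho_{ij}:=C_{ij}/c_{ij}$, which has mean $1$ and lies in $[0,2/\eta]$. For all $i,j$, and for all $k\ne i$, define
\[
Z_{ij}:=\sum_{h\notin\{i,j\}}\rho_{ih}\rho_{hj},\qquad
X_{ik}:=\sum_{h}D_{ih}\rho_{kh},\qquad
X'_{ik}:=\sum_{h}D_{hk}\rho_{hi}.
\]
Within each sum, all factors come from distinct matrix positions and are therefore independent.

The terms of $Z_{ij}$ lie in $[0,4/\eta^2]$, and its mean $\mu$ satisfies $\mu\ge n-2\ge(1-\eta/12)n$. The multiplicative Chernoff bound gives
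\[
\Pr[Z_{ij}<(1-\eta/12)\mu]\le\exp(-\eta^4\mu/1152)\le n^{-7}.
\]
The terms of $X_{ik}$ and $X'_{ik}$ lie in $[0,2/\eta]$, and the two sums have means $nr_i$ and $nr'_k$. By Hoeffding's inequality~\cite{Hoeffding63}, each exceeds its mean by $\eta n/4$ with probability at most $\exp(-\eta^4n/32)\le n^{-7}$. Outside an event of probability $3n^{-5}$, we thus have, for all indices,
\[
Z_{ij}\ge(1-\eta/6)n,\qquad X_{ik}+X'_{ik}\le(r_i+r'_k+\eta/2)n.
\]

For each $(i,j)$ and each $h\notin\{i,j\}$, send $D_{ij}\rho_{ih}\rho_{hj}/Z_{ij}$ along $i\to h\to j$. This serves $D$ exactly and uses no loops. Counting its use as a first and as a second hop, the arc $(i,k)$ carries at most
\[
\rho_{ik}\frac{X_{ik}+X'_{ik}}{(1-\eta/6)n}
\le\rho_{ik}\frac{r_i+r'_k+\eta/2}{1-\eta/6}
\le\rho_{ik}(r_i+r'_k+\eta)\le C_{ik}.
\]
The middle inequality holds because $r_i+r'_k+\eta\le3$.
\end{proof}

\section{Throughput}

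We measure demand by its average entry $y$. For $y>0$, define
\[
t(y):=\min\{y,\sqrt2-1\},\qquad s(y):=\frac{t(y)(1-t(y))}{1+t(y)}.
\]
We will show that $s(y)$ is the extra capacity per pair that such a demand needs in the worst case. The function $s$ is continuous and nondecreasing, and it tends to $0$ as $y\to0$. Hence $y+s(y)=\lambda$ has a unique solution $Y$. The left side equals $2y/(1+y)$ for $y\le\sqrt2-1$ and $y+3-2\sqrt2$ otherwise. Comparing with~\eqref{eq:F} gives $Y=\lambda F(\lambda)$.

\subsection{Upper bound}

\begin{theorem}[Throughput upper bound]\label{thm:upper}
For all $n\ge2$ and $d\ge1$, we have $\Theta(n,d)\le\frac n{n-1}F(\lambda)$.
\end{theorem}

\begin{proof}
Put $t:=t(Y)$ and $A:=tJ+(Y-t)n\Pi$. Then $M:=A/(Yn)$ is doubly stochastic. Suppose that a network $G$ has throughput $\xi F(\lambda)$ on $M$ with $\xi>1$. Then $G$ hosts $\xi A$.

Since $G_{ij}$ is an integer, $\min\{\xi t,G_{ij}\}\le tG_{ij}+(\xi-1)t$. We use this bound outside the support of $\Pi$. On the support, we bound the minimum by the convex combination $tG_{ij}+(1-t)\xi A_{ij}$. Summing gives
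\[
\frac1{n^2}\sum_{i,j}\min\{\xi A_{ij},G_{ij}\}\le t\lambda+(\xi-1)t+(1-t)\xi\Bigl(Y-t+\frac tn\Bigr).
\]
By Lemma~\ref{lem:detour}, the left side is at least $2\xi Y-\lambda$. The equation $\lambda=Y+s(Y)$ is equivalent to $(1+t)\lambda=2Y-(1-t)(Y-t)$. Substituting it, we obtain
\[
(\xi-1)\bigl(Y+t(Y-t)\bigr)\le\frac{\xi t(1-t)}n.
\]
As $t\le Y$, this implies $\xi-1\le\xi/n$, that is, $\xi\le n/(n-1)$.
\end{proof}

\subsection{Algorithm}

If $Y\le3\eta$, the guarantee below is trivial. Otherwise, choose a rational $y\in[Y-3\eta,Y-2\eta]$. Since $s$ is nondecreasing,
\begin{equation}\label{eq:budget}
y+s(y)\le\lambda-2\eta.
\end{equation}
Let $A:=ynM$, and let $\varphi_{ij}:=A_{ij}-\lfloor A_{ij}\rfloor$. The algorithm builds a network hosting $A$ in three phases.

\paragraph{Planning.}
For a matrix $e$, write $r_i$ and $r'_j$ for its row and column averages and $\bar e$ for its overall average. The algorithm finds $e$ such that, for all $i,j$,
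\begin{equation}\label{eq:plan}
e_{ij}=\varphi_{ij}\Bigl(1-\frac{c_{ij}}{1-\varphi_{ij}}\Bigr)^+,
\qquad\text{where }c_{ij}:=r_i+r'_j+\eta.
\end{equation}
We call $e$ a \emph{plan}. The entry $e_{ij}$ will be the expected demand of $(i,j)$ that takes a detour, and $c_{ij}$ will be the expected spare capacity on $(i,j)$.

\paragraph{Rounding.}
Let $Q:=A-e+c$. Independently for each $(i,j)$, let $G^0_{ij}$ be $\lfloor Q_{ij}\rfloor$ or $\lceil Q_{ij}\rceil$, with expectation $Q_{ij}$. If all row and column sums of $G^0$ are at most $d$, complete it to a network.

\paragraph{Routing.}
Send $\min\{A_{ij},G^0_{ij}\}$ directly from $i$ to $j$. Spray the remaining demand $D:=(A-G^0)^+$ through the remaining capacity $C:=(G^0-A)^+$, as in Lemma~\ref{lem:spray}. If a degree or capacity constraint fails, return to the rounding phase.

\subsection{Analysis}

\begin{theorem}[Throughput lower bound]\label{thm:lower}
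For all sufficiently large $n$, every $d\ge1$, and every doubly stochastic $M$, some network has throughput at least $F(\lambda)-3\eta/\lambda$ on $M$, using routes with at most two arcs. For rational $M$, the network and the flow can be found in expected polynomial time.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this determines the worst-case throughput.

\begin{corollary}
If $d=\omega(n^{3/4}\log^{1/4}n)$, then $\Theta(n,d)=F(d/n)\pm o(1)$. In particular, $\Theta(n,2n-1)\to\sqrt2-1/2$.
\end{corollary}

We prove Theorem~\ref{thm:lower} through three lemmas.

\begin{lemma}[Existence of a plan]\label{lem:plan}
A plan exists. For rational $M$, it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Over all $e\ge0$ that vanish wherever $\varphi_{ij}=0$, minimize
\[
\sum_{i,j:\,\varphi_{ij}>0}\Bigl(\frac{1-\varphi_{ij}}{2\varphi_{ij}}e_{ij}^2-(1-\varphi_{ij}-\eta)e_{ij}\Bigr)
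+\frac n2\sum_ir_i^2+\frac n2\sum_j(r'_j)^2.
\]
This quadratic is strictly convex, so it has a minimizer. Its partial derivative in $e_{ij}$ is
\[
(1-\varphi_{ij})e_{ij}/\varphi_{ij}-(1-\varphi_{ij})+c_{ij}.
\]
At the minimizer, the derivative is zero if $e_{ij}>0$ and nonnegative if $e_{ij}=0$. These conditions are exactly~\eqref{eq:plan}. Convex quadratic programs with rational data can be solved exactly in polynomial time~\cite{KTK80}.
\end{proof}

\begin{lemma}[Effect of rounding]\label{lem:round}
For all $i,j$, we have $\E D_{ij}=e_{ij}$, $\E C_{ij}=c_{ij}$, $D_{ij}\le1$, and $C_{ij}\le c_{ij}+1$. Every row and column of $Q$ sums to $(y+\bar e+\eta)n$.
\end{lemma}

\begin{proof}
We omit the subscripts. If $\varphi=0$ or $c\ge1-\varphi$, then $e=0$ and $Q=A+c\ge\lceil A\rceil$, so $D=0$. Otherwise, put $q:=c/(1-\varphi)<1$. Then $e=\varphi(1-q)$ and $Q=\lfloor A\rfloor+\varphi q+c=\lfloor A\rfloor+q$. Thus $D$ equals $\varphi$ with probability $1-q$ and is zero otherwise.

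In both cases $\E D=e$ and $D\le1$. Since $C-D=G^0-A$, we get $\E C=Q-A+e=c$. The possible values of $C$ differ by at most one, so $C\le c+1$. Finally, row $i$ of $Q$ has average $y-r_i+(r_i+\bar e+\eta)$, and the columns are analogous.
\end{proof}

The degree therefore depends on the plan only through $\bar e$, however uneven the plan is. The next lemma is the central step.

\begin{lemma}[Average detour]\label{lem:average}
Every plan satisfies $\bar e\le s(y)$.
\end{lemma}

\begin{proof}
We bound the average of $e_{ij}c_{ij}$ from both sides. Put
\[
t:=t(y),\qquad p:=\frac{2t}{1+t},\qquad\bar p:=1-p,\qquad e_0:=t\bar p=s(y),\qquad x_0:=tp.
\]
From $0<t\le\sqrt2-1$ we get
\begin{equation}\label{eq:params}
t\le p,\qquad t\le\bar p,\qquad t\le2p\bar p.
\end{equation}
The second inequality is equivalent to $(1+t)^2\le2$, and it is tight at $t=\sqrt2-1$. The third follows from $(1+t)^2\le2\le4(1-t)$.

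\paragraph{A tangent inequality.}
We claim that, for all $u,x\ge0$ with $u+x>0$,
\begin{equation}\label{eq:tangent}
\frac{ux}{u+x}-ux\le p(p-t)u+\bar p(\bar p-t)x+e_0x_0.
\end{equation}
The right side minus the left side equals
\[
\frac{(\bar px-pu)^2}{u+x}+(u-e_0)(x-x_0).
\]
This is zero at $(u,x)=(e_0,x_0)$. It is clearly nonnegative unless $u-e_0$ and $x-x_0$ have opposite signs. In that case, put $a:=|x-x_0|$ and $b:=|u-e_0|$. Since $\bar px_0=pe_0$, it remains to show that $(\bar pa+pb)^2\ge(u+x)ab$.

If $x<x_0$, then $a\le tp\le p^2$ and $u+x\le t+b$. By~\eqref{eq:params}, $(u+x)ab\le2p\bar p\,ab+p^2b^2$. If $u<e_0$, then $b\le t\bar p\le\bar p^2$ and $u+x\le t+a$, so $(u+x)ab\le2p\bar p\,ab+\bar p^2a^2$. Both bounds are at most $(\bar pa+pb)^2$, which proves~\eqref{eq:tangent}.

\paragraph{Bounding the product from above.}
Define
\[
\beta:=\bar p(\bar p-t)\ge0,\qquad\alpha:=p(p-t)-\beta=(p-\bar p)(1-t).
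\]
Suppose that $e_{ij}>0$, and apply~\eqref{eq:tangent} with $u=e_{ij}$ and $x=\varphi_{ij}-e_{ij}$. With $q=c_{ij}/(1-\varphi_{ij})$, the left side is $\varphi_{ij}(1-\varphi_{ij})q(1-q)=e_{ij}c_{ij}$. Hence
\[
e_{ij}c_{ij}\le\alpha e_{ij}+\beta\varphi_{ij}+e_0x_0\le\alpha e_{ij}+\beta A_{ij}+e_0x_0.
\]
The same bound holds trivially when $e_{ij}=0$.

The average entry of $A$ is $y$. Moreover, $\beta y=\beta t$, because either $y=t$ or $\beta=0$. The equality case of~\eqref{eq:tangent} gives $\alpha e_0+\beta t+e_0x_0=e_0p(1-t)=2e_0^2$. Averaging over $(i,j)$ therefore yields
\[
\frac1{n^2}\sum_{i,j}e_{ij}c_{ij}\le2e_0^2+\alpha(\bar e-e_0).
\]

\paragraph{Bounding the product from below.}
By the definition of $c$ and the Cauchy--Schwarz inequality,
\[
\frac1{n^2}\sum_{i,j}e_{ij}c_{ij}\ge\frac1n\sum_ir_i^2+\frac1n\sum_j(r'_j)^2\ge2\bar e^2.
\]
If $\bar e>e_0$, the two bounds give $2(\bar e+e_0)\le\alpha$. This is impossible, since $\alpha\le p(1-t)=2e_0$.
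\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:round} and~\ref{lem:average} and inequality~\eqref{eq:budget}, every row and column of $Q$ sums to at most $d-\eta n$. By Hoeffding's inequality, a given row or column of $G^0$ sums to more than $d$ with probability at most $\exp(-2\eta^2n)\le n^{-7}$. Lemma~\ref{lem:round} also verifies the hypotheses of Lemma~\ref{lem:spray}.

Each attempt thus succeeds with probability $1-O(n^{-5})$, and success can be checked in polynomial time. The resulting network hosts $A=ynM$, so its throughput is at least $y/\lambda\ge F(\lambda)-3\eta/\lambda$.
\end{proof}

\section{Weak Throughput}

Weak throughput allows us to drop demand selectively, which changes the hardest fractional part from $\sqrt2-1$ to $1/2$. In this section we assume $\lambda\ge1/2$.

\subsection{Upper bound}

\begin{theorem}[Weak throughput upper bound]\label{thm:weak-upper}
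For all $n\ge2$ and $d\ge n/2$, we have $\Theta_{\mathrm w}(n,d)\le1-(1-1/n)/(8\lambda)$.
\end{theorem}

\begin{proof}
Choose $M$ so that $A:=dM=\frac12J+(\lambda-\frac12)n\Pi$, and let $G$ be any network. Outside the support of $\Pi$, integrality gives $\min\{A_{ij},G_{ij}\}\le G_{ij}/2$. On the support, the minimum is at most $(G_{ij}+A_{ij})/2$. Hence
\[
\sum_{i,j}\min\{A_{ij},G_{ij}\}\le\Bigl(\lambda-\frac14\Bigr)n^2+\frac n4.
\]
For $d=2n-1$, this is the bound on directly served demand in~\cite{BAS26}. By Lemma~\ref{lem:detour}, $G$ serves at most $(\lambda-1/8)n^2+n/8$ of the total demand $\lambda n^2$.
\end{proof}

\subsection{Lower bound}

Unbiased rounding leaves spare capacity that may be distributed too unevenly for spraying. We even it out by adding the same fictitious amount to the demand and to the capacity of each pair. Lemma~\ref{lem:cancel} then removes these amounts.

\begin{theorem}[Weak throughput lower bound]\label{thm:weak-lower}
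For all sufficiently large $n$ and every $d\ge n/2$, we have $\Theta_{\mathrm w}(n,d)\ge1-1/(8\lambda)-3\eta/\lambda$.
\end{theorem}

\begin{proof}
Put $A:=(\lambda-\eta)nM\le dM$, and let $\varphi_{ij}$ be its fractional parts. Round the entries of $A$ independently to adjacent integers, obtaining $G^0$ with $\E G^0=A$. Define
\[
V_{ij}:=\tfrac14-\varphi_{ij}(1-\varphi_{ij})\ge0,\qquad D:=(A-G^0)^++V,\qquad C:=(G^0-A)^++V.
\]
Both positive parts have mean $\varphi_{ij}(1-\varphi_{ij})$ at $(i,j)$. Thus every entry of $C$ and $D$ has mean $1/4$ and lies in $[0,5/4]$.

The entries of $D':=(1/2-2\eta)D$ lie in $[0,1]$ and have mean $1/8-\eta/2$. Hence Lemma~\ref{lem:spray} applies to $C$ and $D'$. Together with Hoeffding's inequality, it shows that the following hold with probability $1-o(1)$:
\begin{itemize}
\item $C$ hosts $D'$;
\item $|D|\le(1/4+\eta)n^2$;
\item all row and column sums of $G^0$ are at most $d$.
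\end{itemize}
Since $A-G^0=D-C$, Lemma~\ref{lem:cancel} gives
\[
\loss(G^0,A)=\loss(C,D)\le(1/2+2\eta)(1/4+\eta)n^2\le(1/8+2\eta)n^2.
\]
Any completion of $G^0$ therefore serves at least $(\lambda-1/8-3\eta)n^2$ of the demand $dM$.
\end{proof}

In particular, $\Theta_{\mathrm w}(n,2n-1)\to15/16$.

\section{Network Design}

Our algorithm attains the best guarantee over all demands. We now show that finding the best network for a particular demand is hard.

\begin{theorem}[Hardness of network design]\label{thm:hard}
The network design problem is NP-complete.
\end{theorem}

The reduction relies on a local version of the direct-versus-detour count. When a demand nearly fills every node, no pair can receive much more capacity than it needs.

\begin{lemma}[Rigidity]\label{lem:rigid}
Suppose that a network $G$ hosts a matrix $A$ whose rows and columns all sum to $d-\sigma$. Then $G_{ij}\le A_{ij}+2\sigma$ for all $i,j$.
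\end{lemma}

\begin{proof}
The arcs leaving $i$ have total capacity $d$, and the first hops of routes use exactly $d-\sigma$ of it. So unused capacity and hops that are not first occupy at most $\sigma$ on $(i,j)$. Similarly, by considering the arcs entering $j$, hops that are not last occupy at most $\sigma$ on $(i,j)$. A hop that is both first and last is a direct route, and such routes carry at most $A_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For membership in NP, guess $G$ and solve the linear program of Lemma~\ref{lem:cancel}.

For hardness, we reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete~\cite{GJ79}. Its input is a family $\mathcal S$ of three-element subsets of $\{1,\dots,m\}$, and it asks for a subfamily covering each element exactly once. Let $\deg(g)$ be the number of sets containing $g$. We may assume that $\deg(g)\ge1$ for all $g$.

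\paragraph{Nodes.}
For each $S=\{g_1,g_2,g_3\}\in\mathcal S$, create \emph{sources} $a_{S,k}$ and \emph{sinks} $b_{S,k}$ for $k=1,\dots,6$, with indices taken modulo $6$. Label both $a_{S,k}$ and $b_{S,k}$ by the $k$-th entry of $(g_1,0,g_2,0,g_3,0)$. The pairs $(a_{S,k},b_{S,k})$ and $(a_{S,k},b_{S,k+1})$ are called \emph{allowed}.

Put $K:=18|\mathcal S|$. For each label $g\in\{0,\dots,m\}$, create two clusters $P_g$ and $P'_g$ of $K$ nodes each. Add one more node $z$. Let $n$ be the total number of nodes, and let $d:=2n-1$. Write $\chi(v)$ and $\chi'(v)$ for the indicators that $v$ is a source and a sink, respectively.

\paragraph{Spare capacities.}
For $1\le g\le m$, set $w_{gg}:=1$ and $w_{g0}=w_{0g}:=\deg(g)-1$. Set $w_{00}:=m$, and set all other $w_{gh}$ to zero. Row $g$ and column $g$ of $w$ each sum to the number of sources labeled $g$, which is also the number of sinks labeled $g$.

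Define a matrix $W$ whose off-diagonal entries are
\begin{itemize}
\item $1/K$ from each source labeled $g$ to each node of $P_g$;
\item $w_{gh}/K^2$ from each node of $P_g$ to each node of $P'_h$;
\item $1/K$ from each node of $P'_h$ to each sink labeled $h$;
\end{itemize}
and zero elsewhere. At each cluster node, the off-diagonal row and column sums are equal and at most $1/3$. We can therefore choose diagonal entries in $[0,1/3]$ so that every row $v$ of $W$ sums to $1/3+\chi(v)$ and every column $v$ sums to $1/3+\chi'(v)$.

\paragraph{The demand.}
Define an integer matrix $U$ as follows. For $u\ne v$, set $U_{uv}=U_{vu}=1$ whenever $W_{uv}>0$ or $(u,v)$ is allowed. Set $U_{az}=1$ for every source $a$, and $U_{zb}=1$ for every sink $b$. All other off-diagonal entries are zero.

At each node $v$, the row sum minus the column sum is $\chi(v)-\chi'(v)$. Choose the diagonal so that row $v$ sums to $d+\chi(v)$. Column $v$ then sums to $d+\chi'(v)$. Each diagonal entry is at least $d-(n-1)\ge1$, so $U\ge W$.

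The matrix $A:=U-W$ is nonnegative, and all its rows and columns sum to $d-1/3$. The reduction outputs $M:=A/(d-1/3)$ and $\kappa:=1-1/(3d)$. The question is then whether some network hosts $A$.

\paragraph{Networks are matchings.}
If $G$ hosts $A$, Lemma~\ref{lem:rigid} gives $G_{uv}\le U_{uv}+2/3$, and hence $G\le U$. The integer matrix $N:=U-G$ satisfies $0\le N\le U$ and has row sums $\chi$ and column sums $\chi'$. It is therefore a perfect matching of sources to sinks along allowed pairs. Conversely, every such matching $N$ gives a network $G=U-N$. Since $A-G=N-W$, Lemma~\ref{lem:cancel} shows that $G$ hosts $A$ if and only if $W$ hosts $N$.

\paragraph{Hosted matchings are exact covers.}
Let $\nu_{gh}$ count the matched pairs with source label $g$ and sink label $h$. Every route of such a pair in $W$ crosses from $P_g$ to $P'_h$, where the total capacity is $w_{gh}$. Thus hosting $N$ requires $\nu\le w$. This condition is also sufficient, by splitting each matched pair evenly over its $K^2$ three-arc routes.

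The allowed pairs of a set $S$ form a cycle of length $12$. So $N$ contains either all pairs $(a_{S,k},b_{S,k})$, in which case we \emph{select} $S$, or all pairs $(a_{S,k},b_{S,k+1})$. Every selection arises from exactly one matching. If element $g$ lies in $\ell_g$ selected sets, then
\[
\nu_{gg}=\ell_g,\qquad\nu_{g0}=\nu_{0g}=\deg(g)-\ell_g,\qquad\nu_{00}=\sum_{g=1}^m\ell_g,
\]
and all other counts vanish. Hence $\nu\le w$ if and only if $\ell_g=1$ for every $g$.
\end{proof}

\section{Conclusion}

We have determined the limiting worst-case throughput of demand-aware networks for every linear degree. At degree $2n-1$ it is $\sqrt2-1/2$, compared with $1/2$ for fixed networks, and the weak throughput is $15/16$. In both cases the direct-versus-detour count is tight. Optimizing throughput for a particular demand is NP-hard. Our lower bounds are asymptotic, and we have not optimized their $O((\log n/n)^{1/4})$ error term. The rate of convergence, the weak throughput for $d<n/2$, and the existence of an approximation scheme for network design remain open.

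\appendix

\section{Proof of the Cancellation Lemma}\label{app:cancel}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
Shortcutting a route never increases a load, so it suffices to consider the finitely many routes without repeated arcs. The largest served demand is then the value of a linear program. It maximizes the total flow, subject to the bound $D_{ij}$ on the flow from $i$ to $j$ and the bound $C_{ij}$ on the load of the arc $(i,j)$.

For arc lengths $L\ge0$, let $\operatorname{dist}_L(i,j)$ be the minimum length of a route from $i$ to $j$. By linear programming duality, the largest served demand equals
\[
\min_{L\ge0}\ \sum_{i,j}\Bigl(C_{ij}L_{ij}+D_{ij}\bigl(1-\operatorname{dist}_L(i,j)\bigr)^+\Bigr).
\]
Put $\delta^L_{ij}:=\min\{1,\operatorname{dist}_L(i,j)\}$. Subtracting the last expression from $|D|$ gives
\[
\loss(C,D)=\max_{L\ge0}\sum_{i,j}\bigl(D_{ij}\delta^L_{ij}-C_{ij}L_{ij}\bigr).
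\]
Routes can be concatenated, so $\delta^L\in\mathcal M$. Every arc is a route, so $\delta^L\le L$. The loss is therefore at most the maximum in the lemma. Conversely, if $L\in\mathcal M$, the triangle inequality gives $\delta^L=L$, which proves equality. Finally, $C$ hosts $D$ exactly when the loss is zero.
\end{proof}

\end{document}
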